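\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Int}{\mathrm{Int}}

\begin{document}

\title[Stable lacunas and local algebraicity]{Stable lacunas and a criterion for local algebraicity of volume functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A lacuna of a smooth body in $\R^N$ is a domain of hyperplanes on which the volume cut off from the body is algebraic. Vassiliev found a homological condition necessary for a domain to be a lacuna. We show that it is insufficient for every $N\geq 3$, and prove two exact criteria. The first describes all lacunas of bodies whose boundary is irreducible, algebraic and transversal to infinity. There are no non-trivial ones if $N$ is even, or if the boundary is a generic hypersurface of degree at least $3$. The second concerns arbitrary analytic boundaries: a non-trivial domain is a lacuna stable under projective transformations if and only if every boundary component met by its hyperplanes bounds a globally integrable body.
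\end{abstract}

\maketitle

\section{Introduction}

The volume of a segment of a ball in $\R^3$ is an algebraic function of the cutting plane (Archimedes), while the area of a segment of a smooth oval is not algebraic (Newton). Arnold asked what happens in higher dimensions. Vassiliev \cite{V15} proved that no smooth body in an even-dimensional space is algebraically integrable. In odd dimensions, Shan \cite{Shan}, using \cite{KMY}, has recently proved that the only smooth convex integrable bodies are ellipsoids; for non-convex bodies see \cite{V20}.

The local problem was posed in \cite{VA}: in which domains of the space of hyperplanes is the volume algebraic? Such domains are called lacunas, and non-trivial ones exist in all dimensions $N\geq3$. The main theorem of \cite{VA} says that, for an irreducible algebraic boundary, the real cycle cut by a hyperplane of a lacuna is orthogonal to all vanishing cycles. In \cite{V19} it was conjectured that most bodies of higher degrees have no non-trivial lacunas. Local obstructions at asymptotic hyperplanes were studied by Artemov \cite{Art}.

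We first show that the condition of \cite{VA} means exactly that the volume is a polynomial of degree $\leq N$ along pencils of parallel hyperplanes (Theorem \ref{petr}). Then we prove two main results.

Theorem \ref{crit} completes this condition to a necessary and sufficient one when the complexified boundary, which may be arbitrarily singular, is transversal to the hyperplane at infinity. It follows that such bodies have no non-trivial lacunas if $N$ is even, and that a generic body of degree $\geq 3$ has none for any $N$. This confirms the conjecture of \cite{V19}.

Theorem \ref{stab} needs no algebraicity, irreducibility or transversality. As in Petrovskii's theory of hyperbolic equations \cite{Pet}, it describes the {\em stable} lacunas; our perturbations are the projective transformations. For a connected analytic boundary it says that a single non-trivial stable lacuna forces the whole body to be integrable, and conversely.

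The examples of \S\ref{exs} show that the converse of the theorem of \cite{VA} fails for every $N\geq 3$. One case is not decided here: for unstable lacunas of bodies not transversal to infinity, we have no criterion.

\subsection{Notation and definitions}

A {\em body} is a bounded open set $W\subset\R^N$, $N\geq2$, whose closure is a $C^\infty$-manifold with boundary $\partial W$. For the hyperplane $X=\{\xi\cdot x=t\}$ put
$$V(\xi,t)=\mathrm{vol}\,(W\cap\{\xi\cdot x\leq t\}).$$
A {\em domain} is a connected component $U$ of the set of hyperplanes transversal to $\partial W$. It is {\em non-trivial} if its hyperplanes meet $W$, and is a {\em lacuna} if $V$ is algebraic on it. The body is {\em (algebraically) integrable} if all domains are lacunas.

Here a smooth function $\phi(z)$ on a connected open set is {\em algebraic} if $P(z,\phi(z))\equiv0$ for a non-zero polynomial $P$. Such functions are analytic, and their class is closed under sums, products, derivatives, compositions and passage to implicit functions, see \cite[\S\S 2.9, 8.1]{BCR}.

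Let $\mathcal L$ be the open convex cone of affine functions positive on $\overline W$. A projective transformation $g(x)=(Bx+c)/\ell(x)$ is {\em admissible} if $\ell\in\mathcal L$. It takes non-trivial domains of $W$ to those of $gW$. A non-trivial lacuna $U$ is {\em stable} if $gU$ is a lacuna of $gW$ for all $g$ close to the identity.

We write $dx=dx_1\wedge\dots\wedge dx_N$, and denote by $IH_*$ the middle intersection homology with complex coefficients. There are natural maps from the homology of the non-singular part of a variety to $IH_*$, preserving intersection indices, and from $IH_*$ to the ordinary homology. We use Poincar\'e duality, the weak and hard Lefschetz theorems, invariance under normalization, and the tube operators and Gysin sequences of transversal sections; see \cite{GM}, \cite{BBD}.

\section{Vanishing cycles and the Petrovskii condition}

In this section and the next, $A\subset\CP^N$ is an irreducible algebraic hypersurface containing a compact smooth hypersurface of $\R^N$. Let $H$ be the hyperplane at infinity, $A^0=A\setminus H$, and $\breve A$ the non-singular part of $A^0$. Subscripts denote sections: $A_X=A\cap X$, $A_{HX}=A\cap H\cap X$, etc. Fix an algebraic Whitney stratification of $A\cup H$ compatible with $A$ and $H$, and let $\Reg$ be the set of complex hyperplanes transversal to it.

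A hyperplane close to the tangent one at a generic point of $\breve A$ cuts a small vanishing sphere near this point. Transporting these spheres along paths in $\Reg$, we get the {\em vanishing cycles} $\delta\in H_{N-2}(\breve A_X)$, $X \in \Reg$. Since $A$ is irreducible, they form one monodromy orbit up to sign. The loop which follows such a path, goes around the tangent hyperplane in the parallel pencil, and returns, acts by the Picard--Lefschetz formula
\begin{equation}\label{PL}
\Delta\mapsto\Delta\pm\langle\Delta,\delta\rangle\delta .
\end{equation}
The index $\langle\delta,\delta\rangle$ is $0$ for odd $N$ and $\pm2$ for even $N$. See \cite{APLT}, \cite{V15}.

For a reduced cycle $\Delta\in H_{N-2}(\breve A_X)$, let $S_\Delta(\xi,t)$ be the integral of the Gelfand--Leray form $dx/d(\xi\cdot x)$ over a chain spanning $\Delta$ in the affine hyperplane. It is a holomorphic germ, whose analytic continuation is given by the monodromy of $\Delta$. For a vanishing cycle, $S_\delta\not\equiv0$, since $S_\delta\sim c\,(t-t_0)^{(N-1)/2}$ with $c\neq0$ at the critical value $t_0$.

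Suppose, as in \cite{VA}, that $\partial W\subset\breve A$. For a generic $X$ in a domain $U$, let $\Delta_U$ be the class of $X\cap\partial W$, oriented as the boundary of $X\cap W$. Then $\partial_tV=S_{\Delta_U}$. We use two results of \cite{VA}: {\em $\Delta_U$ is a sum of vanishing cycles} (Remark 1 there), and {\em if $U$ is a lacuna, then $\langle\Delta_U,\delta\rangle=0$ for all vanishing cycles $\delta$} (Theorem 1 there).

\begin{theorem}\label{petr}
For a linear combination $\Delta$ of vanishing cycles the following conditions are equivalent:

{\rm(a)} $\langle\Delta,\delta\rangle=0$ for all vanishing cycles $\delta$;

{\rm(b)} the class of $\Delta$ in $IH_{N-2}(A_X)$ is zero;

{\rm(c)} $\partial_t^NS_\Delta\equiv0$.

\noindent
If $N$ is odd, they hold whenever $S_\Delta$ is algebraic. For any $N$, if $\partial W\subset\breve A$, then in every lacuna $V$ is locally a polynomial in $t$ of degree at most $N$.
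\end{theorem}

For $\Delta=\Delta_U$ we call (a)--(c) the {\em Petrovskii condition} on $U$. By (b), it is invariant under admissible transformations. For the cap of a convex body and odd $N$, the idea of killing the cycle in a compactification and deducing polynomiality is due to Shan \cite{Shan}.

The proof uses the next lemma. Its second statement is a version of Schnell's theorem on the tube mapping \cite{Sch}; the use of the Radon transform for such statements is due to Beilinson \cite{Bei}.

\begin{lemma}\label{radon}
Let $Y\subset\CP^{m+1}$, $m\geq1$, be an irreducible hypersurface and $X$ a generic hyperplane. Consider the monodromy modules
$$T=IH_m(Y,Y_X),\qquad E=\partial T=\ker\big(IH_{m-1}(Y_X)\to IH_{m-1}(Y)\big).$$

{\rm 1.} The intersection form is non-degenerate on $E$.

{\rm 2.} Any $\Gamma\in T$ with $\partial\Gamma\neq0$ generates $T$. In particular, $E$ is zero or irreducible.

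{\rm 3.} If $E\neq0$, then its monodromy group is finite if and only if $m$ is odd and the intersection form is definite on the real part of $E$. In this case $E$ has Hodge type $(\frac{m-1}2,\frac{m-1}2)$.
\end{lemma}

{\it Proof of lemma.} 1. By the hard Lefschetz theorem, $IH_{m-1}(Y_X)$ is the orthogonal direct sum of $E$ and the image of $IH_{m+1}(Y)$. This proves statement 1. Moreover, this image contains all invariant classes: apply the invariant cycle theorem \cite[6.2.8]{BBD} to the universal hyperplane section, which is a projective bundle over $Y$. So $E$ has no non-zero invariants.

2. Put $r=m+1$. Let $K$ be the intersection complex of $Y$, a simple non-constant perverse sheaf on $P=\CP^r$. Let $p,q$ be the projections of $O=\{(x,X):x\notin X\}$ to $P$ and to the dual space $\check P$, and put $C=Rq_!\,p^*K[r]$. As $q$ is affine, $C$ has no perverse cohomology in negative degrees \cite[4.1.2]{BBD}. The generic stalk of $\mathcal T={}^pH^0(C)$ is $IH^m_c(Y\setminus X)=T^*$.

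By Brylinski's theorem \cite[Th\'eor\`eme 5.5]{Bry}, the Radon transform is an equivalence between the categories of perverse sheaves on $P$ and on $\check P$ modulo constant sheaves. The exact triangle of the open set $O\subset P\times\check P$ shows that $\mathcal T$ is the Radon transform of $K$ modulo constant sheaves. Hence $\mathcal T$ has exactly one non-constant composition factor.

Suppose $E\neq0$. Then $T$ has a non-trivial composition factor. So the non-constant factor of $\mathcal T$ has full support, and $T$ has exactly one non-trivial factor. Since all factors of $\mathcal T$ have full support, $\mathcal T$ is the intermediate extension of its generic local system. Therefore the space of invariants of $T^*$ is
$$\mathrm{Hom}(\C_{\check P}[r],\mathcal T)=H^{-r}(\check P,C)=H^0_c(O,p^*K)=H^{-2r}(P,K)=0;$$
here we used that $p$ is a bundle with fiber $\C^r$. Thus $T$ has no non-zero trivial quotient. If $\partial\Gamma\neq0$, the submodule generated by $\Gamma$ has a non-trivial factor, because $E$ has no invariants. The quotient by this submodule has only trivial factors, hence is zero.

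3. The monodromy preserves a lattice, so it is finite if the form is definite. Conversely, let it be finite. The groups $IH^{m-1}(Y_X)$ form a polarizable variation of Hodge structure of weight $m-1$ over a Zariski open set \cite{Sai}. By the theorem of the fixed part \cite[7.22]{Schm}, applied on a finite covering, its Hodge decomposition is flat. The irreducible module $E$, identified with its Poincar\'e dual, occurs in it once, so it lies in a single Hodge summand. Being real, $E$ lies in the conjugate summand too. This gives its Hodge type and shows that $m$ is odd. By Schur's lemma, the intersection form is proportional to an invariant Euclidean form. \hfill $\Box$ \medskip

{\it Proof of Theorem \ref{petr}.} (a)$\Rightarrow$(b). Apply Lemma \ref{radon} to $Y=A$. The vanishing cycles bound in $\breve A$, so their classes span a submodule of $E$, which contains the class of $\Delta$. If it is zero, we are done. Otherwise it equals $E$, and we use statement 1.

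(b)$\Rightarrow$(c). The tube over $\Delta$ is swept out by the copies of $\Delta$ in the hyperplanes $\xi\cdot x=s$, $|s-t|=\varepsilon$. It bounds the chain $Z$ swept out by chains spanning these copies. By (b), it also bounds a chain $Z'$ in $A\setminus X$; we take all chains semialgebraic. The form $\omega=(\xi\cdot x-t)^{-N-1}dx$ is holomorphic on the affine space $\CP^N\setminus X$ and restricts to zero on the strata of $A$. Hence
$$0=\int_{Z'}\omega=\int_Z\omega=\pm\oint\frac{S_\Delta(\xi,s)\,ds}{(s-t)^{N+1}}=\pm\frac{2\pi i}{N!}\,\partial_t^NS_\Delta(\xi,t).$$

(c)$\Rightarrow$(a). All continuations of $S_\Delta$ are polynomials in $t$, so they do not ramify in parallel pencils. By (\ref{PL}), $\langle\Delta,\delta\rangle S_\delta\equiv0$.

If $N$ is odd, the $k$th power of the loop in (\ref{PL}) adds $\pm k\langle\Delta,\delta\rangle S_\delta$ to $S_\Delta$, so algebraicity implies (a). The last assertion follows from (a)$\Rightarrow$(c) and the two results of \cite{VA} quoted above. \hfill $\Box$

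\section{Obstructions at infinity and the criterion}

We say that $A$ is {\em transversal to infinity} if $H$ is transversal to all strata of some algebraic Whitney stratification of $A$. We then use the induced stratification of $A\cup H$. For any $A$, almost all its projective images have this property. Put
$$E_\infty=\ker\big(IH_{N-3}(A_{HX})\to IH_{N-3}(A_H)\big),$$
and denote by $\mathsf t$ the tube operator around $A_H$ in $A$.

\begin{theorem}\label{crit}
Let $N\geq3$, $\partial W\subset\breve A$, and let $A$ be transversal to infinity. A non-trivial domain $U$ is a lacuna if and only if the following three conditions hold:

{\rm(i)} $U$ satisfies the Petrovskii condition;

{\rm(ii)} $N$ is odd, and the intersection form is definite on the real part of $E_\infty$;

{\rm(iii)} $\int_{\mathsf t\gamma}x_1\,dx_2\wedge\dots\wedge dx_N=0$ for all $\gamma\in IH_{N-2}(A_H)$.
\end{theorem}

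\begin{remark}\label{sym}\rm
Conditions (ii) and (iii) do not depend on $U$. If $N$ is odd and $A$ is invariant under $x\mapsto-x$, then (iii) holds. Indeed, this holomorphic map fixes $H$ pointwise, so it preserves the classes of the tubes, while it changes the sign of the form.
\end{remark}

{\it Proof.} Condition (i) is necessary by \cite{VA}, so we assume it. Put $n=N-1$. The hypersurface $A_H\subset H$ is irreducible: this holds for a generic section by Bertini's theorem, and all transversal sections are homeomorphic by Thom's isotopy lemma. Apply Lemma \ref{radon} to $Y=A_H$, so that $T=IH_{n-1}(A_H,A_{HX})$ and $E=E_\infty$. The map $X\mapsto X\cap H$ is dominant with connected generic fibers, so $\pi_1(\Reg)$ acts on $T$ through the whole monodromy group of that lemma. The submodule $T_0=\ker\partial$ is the image of $IH_{n-1}(A_H)$.

We have a map
$$IH_n(A^0,A^0_X)\to H_n(A^0,A^0_X)\simeq H_N\big(\C^N,A^0\cup (X\setminus H)\big).$$
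Integrating $dx$, we obtain an equivariant linear map $\Int$ from the first group to the germs of functions of $X$. On an absolute cycle it gives a constant, the integral of $x_1\,dx_2\wedge\dots\wedge dx_N$. On the class $\Lambda$ of $\partial W\cap\{\xi\cdot x\leq t\}$ it gives $V$. Consider the exact sequences
\begin{equation}\label{g1}
T\stackrel{\mathsf t}{\longrightarrow}IH_n(A^0,A^0_X)\longrightarrow IH_n(A,A_X),
\end{equation}
\begin{equation}\label{g2}
IH_n(A^0)\longrightarrow IH_n(A)\longrightarrow IH_{n-2}(A_H).
\end{equation}

By condition (b), the image of $\Lambda$ in $IH_n(A,A_X)$ comes from a class $z\in IH_n(A)$. Let $h$ be the operator of intersection with a hyperplane. By the hard Lefschetz theorem, $hz=h^2y$ for some $y\in IH_{n+2}(A)$. As $hy$ comes from $A_X$, we may replace $z$ by $z-hy$ and assume that $hz=0$. By the weak Lefschetz theorem, $IH_{n-2}(A_H)\to IH_{n-2}(A)$ is injective. So by (\ref{g2}) the class $z$ comes from $IH_n(A^0)$. Now (\ref{g1}) shows that $\Lambda$ is the sum of an absolute class and a tube $\mathsf t\Gamma$, $\Gamma\in T$. Writing $I=\Int\circ\mathsf t$, we get
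\begin{equation}\label{dec}
V=\mathrm{const}+I(\Gamma).
\end{equation}
Since $\partial_tV>0$ in $U$, we have $I\neq0$ and $\Gamma\notin T_0$. By Lemma \ref{radon}, $\Gamma$ generates $T$, and every proper submodule of $T$, in particular $\ker I$, lies in $T_0$.

Let $U$ be a lacuna. The space $I(T)$ is spanned by the finitely many branches of $I(\Gamma)$, so the monodromy acts on it through a finite group. If $I(T_0)\neq0$, averaging gives an equivariant projection $I(T)\to I(T_0)=\C$. The kernel of the composite map $T\to\C$ is then a proper submodule, so it lies in $T_0$. On the other hand, together with $T_0$ it spans $T\neq T_0$. This contradiction shows that $I(T_0)=0$, which is (iii). Thus $I(T)\simeq T/T_0= E_\infty$, and statement 3 of Lemma \ref{radon} gives (ii).

Conversely, by (iii) the module $I(T)$ is a quotient of $E_\infty$, and by (ii) its monodromy is finite. By (\ref{dec}), $V$ is finitely valued on $\Reg$. By Stokes' formula, the first derivatives of $V$ are integrals over the cycle $\Delta_U\subset\breve A_X$ of polynomial forms depending rationally on $(\xi,t)$. Such integrals have moderate growth, because the Gauss--Manin connection of an algebraic family of smooth, not necessarily compact, varieties is regular \cite[II.7.9]{Del}. Hence $V$ has moderate growth too. So the symmetric functions of its branches are rational, and $V$ is algebraic. \hfill $\Box$

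\begin{corollary}\label{gen}
Let $\partial W\subset\breve A$, and let $A$ be transversal to infinity. If $N$ is even, or if $A$ is non-singular of degree $d\geq3$, then $W$ has no non-trivial lacunas.
\end{corollary}

{\it Proof.} For $N=2$ condition (b) fails for every non-trivial domain, and for even $N\geq4$ condition (ii) fails. Let $N=2p+3$ and let $A$ be non-singular. Then $E_\infty$ is the primitive homology of a smooth hypersurface of dimension $2p$ and degree $d$. For $p\geq1$, its Hodge number $h^{p+1,p-1}$ is the dimension of the component of degree $p(d-2)-2$ of the Jacobian ring \cite{Gri}. It is positive if $p(d-2)\geq2$, and then (ii) fails by Lemma \ref{radon}. In the two remaining cases we show that (b) fails.

If $p=1$ and $d=3$, a generic line meets $\partial W$ in at most two points. So $W$ is convex and $\Delta_U$ is a vanishing cycle. It is non-zero in the group $H_3(A_X;\C)\simeq\C^{10}$, since its orbit spans this group.

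If $p=0$, then $A_X$ is a smooth real plane curve $\{f=0\}$. A proper subset of its real components does not disconnect it. So if $\Delta_U$ is homologous to zero, it contains all real components. Then $f$ changes sign exactly on $X\cap\partial W$, and has constant sign on $X\cap W$. The Gelfand--Leray form of $f$ is holomorphic on $A_X$, as $d\geq3$, and has constant sign on $\Delta_U$. Its integral over $\Delta_U$ is not zero, a contradiction. \hfill $\Box$

\section{Stable lacunas}

Now the boundary is not assumed to be algebraic. For a connected component $M$ of $\partial W$, denote by $W_M$ the body bounded by $M$.

\begin{theorem}\label{stab}
Let $\partial W$ be real analytic and let $U$ be a non-trivial domain. The following conditions are equivalent:

{\rm(1)} $gU$ is a lacuna of $gW$ for a set of admissible $g$ of positive measure;

{\rm(2)} $gU$ is a lacuna of $gW$ for all admissible $g$;

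{\rm(3)} $N$ is odd, and $W_M$ is algebraically integrable for every component $M$ met by the hyperplanes of $U$;

{\rm(4)} every such $M$ lies in an irreducible algebraic hypersurface for which $\langle\delta,\delta'\rangle=0$ for all vanishing cycles $\delta,\delta'$.

\noindent
In particular, each of them is equivalent to $U$ being a stable lacuna.
\end{theorem}

There are at most countably many domains. So if no $W_M$ is integrable, for example if $N$ is even, then {\em almost all admissible images of $W$ have no non-trivial lacunas}. In even dimensions we prove a stronger statement.

\begin{theorem}\label{even}
Let $N$ be even and $\partial W$ be only $C^\infty$-smooth. If $U$ satisfies {\rm(1)}, then the Gaussian curvature of $\partial W$ vanishes on $X\cap\partial W$ for all $X\in U$.
\end{theorem}

We first show that (1) makes the volume of a thin slab of $W$ an algebraic function of the transformation $g$. Then we study the singularities of this function.

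\subsection{The volume of a slab}

Case (A) of the next lemma is the classical theorem on separate algebraicity, cf. \cite[Ch. IX]{BM}.

\begin{lemma}\label{sep}
Let $\phi(z,w)$ be smooth on a product of connected open sets, analytic in $w$, and algebraic in $z$ for $w$ in a set of positive measure. Then it is algebraic in $z$ for every $w$. It is algebraic in $(z,w)$ if, in addition, {\rm(A)} it is algebraic in $w$ for every $z$, or {\rm(B)} all the functions $\partial_z^\alpha\phi(z_0,\cdot)$, $|\alpha|\geq0$, are algebraic for some $z_0$.
\end{lemma}

{\it Proof.} Consider the functions $z^\alpha\phi^j$, $|\alpha|+j\leq d$, as the columns of a matrix with rows indexed by the points $z$. Its maximal minors are analytic in $w$. They all vanish at $w$ exactly when $\phi(\cdot,w)$ satisfies an equation of degree $\leq d$. For some $d$ this happens on a set of positive measure, hence for all $w$.

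In case (A), the entries lie in the integral domain of algebraic functions of $w$. So there is a non-trivial relation $\sum c_{\alpha j}(w)z^\alpha\phi^j=0$ with algebraic $c_{\alpha j}$. In case (B) we get such a relation from the matrix of Taylor coefficients of the same functions at $z_0$; it holds for all $z$ because $\phi(\cdot,w)$ is algebraic, hence analytic. Taking the norm over $\R(w)$ gives a polynomial equation for $\phi$. \hfill $\Box$ \medskip

For an affine function $\Xi$ and $\ell\in\mathcal L$ put
$$F(\Xi,\ell)=\int_{W\cap\{\Xi>0\}}\ell^{-N-1}dx .$$
A transformation $g$ with denominator $\ell$ has Jacobian $\mathrm{const}\cdot\ell^{-N-1}$. So $F(\cdot,\ell)$ is the volume function of $gW$, up to a constant factor and a linear change of variables.

\begin{lemma}\label{slab}
Let $\partial W$ be $C^\infty$-smooth, let $U$ satisfy {\rm(1)}, and let $\{\Xi_0=0\}\in U$. For small $a>0$ put $D=W\cap\{-a<\Xi_0<0\}$. Then the function $\Phi(\ell)=\int_D\ell^{-N-1}dx$ is algebraic on $\mathcal L$.
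\end{lemma}

{\it Proof.} Rescale $\Xi_0$ so that $1+\Xi_0\in\mathcal L$. By Lemma \ref{sep}, $F$ is algebraic in $\Xi$ near $\Xi_0$ for every $\ell\in\mathcal L$. Hence so is
$$R(\Xi,\ell)=\partial_aF(\Xi+a\ell,\ell)\big|_{a=0}=\int_{W\cap\{\Xi=0\}}\ell^{-N}\,\frac{dx}{d\Xi}.$$
This integral involves only the restriction of $\ell$ to the hyperplane $\{\Xi=0\}$. Therefore
\begin{equation}\label{swap}
R(\ell_1-\ell_2,\ell_2)=R(\ell_1-\ell_2,\ell_1)
\end{equation}
for $(\ell_1,\ell_2)$ close to $(1+\Xi_0,1)$. The left-hand side is algebraic in $\ell_1$ for fixed $\ell_2$, and the right-hand side is algebraic in $\ell_2$ for fixed $\ell_1$. By case (A) of Lemma \ref{sep}, the function (\ref{swap}) is algebraic. Thus $R$ is algebraic in $(\Xi,\ell)$ near $(\Xi_0,1)$.

The function $\phi(a,\ell)=F(\Xi_0+a,\ell)-F(\Xi_0,\ell)$ is algebraic in $a$ for each $\ell$, and vanishes at $a=0$. Its derivative
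$$\partial_a\phi=-N^{-1}\,\partial_bR(\Xi_0+a,\ell+b)\big|_{b=0}$$
is algebraic in $(a,\ell)$. By case (B), $\phi$ is algebraic near $(0,1)$. Finally, $\Phi=\phi(a,\cdot)$ is analytic on $\mathcal L$. \hfill $\Box$

\subsection{Stationary phase}

Put $\widehat D(\xi)=\int_De^{-i\xi\cdot x}dx$. Call $\xi$ {\em generic} if the function $\xi\cdot x$ is Morse on $\partial W$ and on the edges $\partial W\cap\{\Xi_0=0\}$, $\partial W\cap\{\Xi_0=-a\}$ of $D$, the critical values of all these restrictions are distinct, and $\xi$ is not normal to the flat faces of $D$. Generic vectors form an open dense set. Choose a vector $v$ parallel to the flat faces with $\xi\cdot v=1$. Then
\begin{equation}\label{div}
\widehat D(\tau\xi)=\frac i\tau\int_{\partial W\cap\overline D}e^{-i\tau\xi\cdot x}\,(v\cdot\nu)\,d\sigma,
\end{equation}
where $\nu$ is the outer normal. By the stationary phase method \cite[\S7.7]{Hor}, as $\tau\to+\infty$,
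\begin{equation}\label{exp}
\widehat D(\tau\xi)\sim\sum_ue^{-i\tau\xi\cdot u}\sum_{k\geq0}b_k\,\tau^{-\frac{N+1}2-k}+\sum_{u'}e^{-i\tau\xi\cdot u'}\sum_{k\geq0}c_k\,\tau^{-\frac{N+2}2-k}.
\end{equation}
Here $u$ runs over the critical points on $\partial W\cap\overline D$, and $u'$ over the critical points on the edges. The contribution of a point depends only on $\xi$ and the germ of $D$ at this point. For a smooth body there is the same expansion without the second sum.

Write $\partial W$ as a graph over its tangent plane at $u$. By \cite[Theorem 7.7.5]{Hor},
\begin{equation}\label{bk}
b_k=\mathrm{const}\cdot|\xi|^{-\frac{N+1}2-k}\,|\kappa(u)|^{-1/2}\,\kappa(u)^{-3k}B_k(u).
\end{equation}
Here the first factor is non-zero and locally constant, $\kappa$ is the Gaussian curvature, $B_0=1$, and $B_k$ is a universal orthogonally invariant polynomial in the Taylor coefficients of the graph. If $\partial W$ is analytic, then $B_k$ is an analytic function on the whole of $\partial W$.

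In the situation of Lemma \ref{slab}, write $\ell=r-\xi\cdot x$ with large $r$. Let $P(\xi,r,\Phi)=0$ be the equation of $\Phi$, and $P_0(\xi,r)$ its leading coefficient with respect to $\Phi$. We add the condition $P_0(\xi,\cdot)\not\equiv0$ to the definition of a generic $\xi$.

\begin{lemma}\label{nolog}
In this situation, for generic $\xi$ the expansion $(\ref{exp})$ contains no powers $\tau^{-\mu}$ with integer $\mu>N$, and $P_0(\xi,\xi\cdot u)=0$ for all points $u$ of the first sum.
\end{lemma}

{\it Proof.} The function $\Phi$ and its equation extend to $\mathrm{Im}\,r>0$, where
$$\Phi=\mathrm{const}\int_0^\infty\tau^Ne^{i\tau r}\,\widehat D(\tau\xi)\,d\tau .$$
Let $t_0$ be a critical value, and $a_\mu$ the coefficient of $e^{-i\tau t_0}\tau^{-\mu}$ in (\ref{exp}). Let $j>N$ be an integer, and put $r=t_0+i\varepsilon$, $\varepsilon\to+0$. Up to a non-zero constant factor, $\partial_r^{\,j-N-1}\Phi$ equals
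$$\sum_{\mu<j}a_\mu\,\Gamma(j-\mu)\,\varepsilon^{\mu-j}-a_j\log\varepsilon+O(1),$$
because the oscillating terms from the other critical values give bounded contributions. An algebraic function has a Puiseux expansion, so $a_j=0$. If $t_0=\xi\cdot u$, then $b_0\neq0$ and $\Phi$ tends to infinity. Hence $P_0(\xi,t_0)=0$. \hfill $\Box$ \medskip

{\it Proof of Theorem \ref{even}.} Suppose that $\kappa(u_0)\neq0$ at a point $u_0\in X\cap\partial W$, $X=\{\Xi_0=0\}\in U$. Rotating $X$ slightly about $u_0$, we may assume that the second fundamental form at $u_0$ is also non-degenerate on the tangent space of $X\cap\partial W$. Take local coordinates $y=-\Xi_0$, $z\in\R^{N-2}$ on $\partial W$, and a generic $\xi$ close to $\nu_0=\nu(u_0)$. Choose $v$ depending smoothly on $\xi$.

Apply stationary phase in $z$, with parameters $(y,\xi)$, to the part of (\ref{div}) near $u_0$ \cite[Theorem 7.7.6]{Hor}. We get the asymptotic series
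$$\sum_{j\geq0}\tau^{-N/2-j}\int_0^\infty e^{-i\tau p(y,\xi)}\alpha_j(y,\xi)\,dy,$$
where $p$ and $\alpha_j$ are smooth near $(0,\nu_0)$. At this point $\alpha_0\neq0$ and $p'_y=0$, while $p''_{yy}\neq0$ because $\kappa(u_0)\neq0$. The number $\lambda=p'_y(0,\xi)$ is non-zero for generic $\xi$, and tends to $0$ as $\xi\to\nu_0$. Integration by parts shows that the endpoint $y=0$ contributes
$$e^{-i\tau p(0,\xi)}\sum_{m\geq0}(i\tau)^{-m-1}\left.\Big(\frac1{p'_y}\,\partial_y\Big)^m\frac{\alpha_j}{p'_y}\right|_{y=0}$$
to the $j$th integral. Thus, for the edge critical point close to $u_0$,
$$c_k=\frac{(-1)^k(2k-1)!!}{i^{k+1}}\cdot\frac{\alpha_0(0,\xi)\,p''_{yy}(0,\xi)^k}{\lambda^{2k+1}}+O(\lambda^{-2k}).$$
So $c_{N/2}\neq0$ for generic $\xi$ sufficiently close to $\nu_0$. This is a coefficient of $\tau^{-N-1}$, contrary to Lemma \ref{nolog}. \hfill $\Box$

\subsection{Odd dimensions}

Let $N$ be odd. Call a compact connected analytic hypersurface $M\subset\R^N$ {\em terminating} if it lies in an algebraic hypersurface, and all $B_k$ with $k>(N-1)/2$ vanish on a non-empty open subset of $M$, hence on all of $M$. The relation between terminating expansions and polynomial section functions was studied by Agranovsky \cite{Agr}.

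\begin{lemma}\label{term}
If $M$ is terminating, then all admissible images of $W_M$ are algebraically integrable.
\end{lemma}

{\it Proof.} In this proof $V$ and $F$ refer to $W_M$. Let $\xi\cdot x$ be Morse on $M$ with distinct critical values $t_j$. The distribution $G=\partial_t^{N+1}V(\xi,\cdot)$ has Fourier transform $(i\tau)^N\widehat{W_M}(\tau\xi)$. For $\tau>0$, and by conjugation for $\tau<0$, this is a sum of the exponentials $e^{-i\tau t_j}$ with polynomial coefficients, up to $O(|\tau|^{-\infty})$. So $G$ is the sum of a function $\psi\in C^\infty(\R)$ and a finite combination of distributions $(t-t_j\pm i0)^{-k}$. Outside the points $t_j$ we thus have $G=\psi+\rho$ with rational $\rho$, and $\psi$ is analytic there.

By \cite{CLR}, the volume in a bounded subanalytic family of sets is a polynomial in subanalytic functions of the parameter and their logarithms. Hence on each side of $t_j$ the function $\psi$ is a polynomial in $\log|t-t_j|$ whose coefficients are convergent Puiseux series. By uniqueness of asymptotic expansions, both these expansions coincide with the Taylor series of $\psi$ at $t_j$. Thus $\psi$ is analytic on $\R$. The function $\psi+\rho$ is meromorphic near $\R$ and vanishes for large $t$, so it is zero. By continuity, $\partial_t^{N+1}V=0$ at all hyperplanes transversal to $M$.

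If $\theta$ is the Heaviside function and $\{\Xi=0\}$ is transversal to $M$, then
$$\partial_a^{N+1}F(\Xi+a\ell,\ell)\big|_{a=0}=\int_{W_M}\theta^{(N+1)}(\Xi)\,dx .$$
This does not depend on $\ell$ and vanishes for $\ell=1$. A transformation $g$ with denominator $\ell$ takes the pencils $\{\Xi+a\ell=0\}$ to parallel pencils. Therefore the volume function $V_g$ of $gW_M$ is also piecewise polynomial in $t$. For $\xi$ in an open dense set we can write
$$V_g=\sum_j\sum_{\mu=1}^Nv_{j\mu}\frac{(t-t_j)_+^\mu}{\mu!},\qquad
\widehat{gW_M}(\tau\xi)=\sum_j\sum_{\mu=1}^N\frac{v_{j\mu}\,e^{-i\tau t_j}}{(i\tau)^\mu},$$
where the $t_j$ are now the distinct Morse critical values on $gM$. So the non-zero $v_{j\mu}$ are constant multiples of the coefficients (\ref{bk}) for $gM$. Locally $gM$ is the graph of an algebraic function, so the critical points, the $t_j$ and these coefficients are locally algebraic in $\xi$. Thus $V_g$ is algebraic on an open part of each domain and, being analytic, on the whole domain. \hfill $\Box$ \medskip

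{\it Proof of Theorem \ref{stab}.} We use the following observation twice. Let $u(\xi)$ be a Morse critical point of $\xi\cdot x$ on $M$, defined for $\xi$ in a small ball, and let the critical value $h(\xi)$ be algebraic. Then $M$ lies in an irreducible algebraic hypersurface. Indeed, $u=\nabla h$ covers an open piece of $M$, and its $N$ coordinates are algebraic functions of the direction of $\xi$, so they satisfy a polynomial relation. By analyticity, an irreducible factor of this relation vanishes on $M$.

Denote by (T) the condition that $N$ is odd and all components $M$ met by the hyperplanes of $U$ are terminating.

(1)$\Rightarrow$(T). On a compact connected analytic hypersurface, $\kappa\neq0$ on a dense set. So each $M$ has a point with $\kappa\neq0$ strictly between the flat faces of the slab $D$. By Theorem \ref{even}, $N$ is odd. Let $u(\xi)$ be the critical point near this point. The exponents in the first sum of (\ref{exp}) are integers. So by Lemma \ref{nolog} and continuity, $B_k(u(\xi))=0$ for $k>(N-1)/2$, and $P_0(\xi,h(\xi))=0$. By the observation, $M$ is terminating.

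(T)$\Rightarrow$(2), (3). The indicator function of $W$ is almost everywhere a sum of those of the bodies $W_M$ with signs. The components not met by the hyperplanes of $U$ contribute constants to the volume function on $gU$. It remains to apply Lemma \ref{term}. The implication (2)$\Rightarrow$(1) is trivial.

In the last two steps, let $\xi$ range over a small ball in which $\xi\cdot x$ has a unique and non-degenerate minimum point $u(\xi)$ on $M$, with value $h(\xi)$. Let $V$ be the volume function of $W_M$ for $t$ slightly greater than $h(\xi)$. If $M$ lies in an irreducible algebraic hypersurface, then it is Zariski dense there. So for a dense set of $(\xi,t)$ the small sphere $M\cap X$ is a vanishing cycle $\delta$, and $\partial_tV=S_\delta$.

(3)$\Rightarrow$(4). As $V>0$, we may assume that its equation is not divisible by $V$. Letting $t\to h(\xi)$, we see that $h$ is algebraic, so the observation applies. Since $S_\delta$ is algebraic and $N$ is odd, Theorem \ref{petr} shows that $\delta$ is orthogonal to all vanishing cycles. These form one orbit up to sign, which gives (4).

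(4)$\Rightarrow$(T). Since $\langle\delta,\delta\rangle=0$, $N$ is odd. By Theorem \ref{petr}, $\partial_tV$ is a polynomial of degree $<N$ just above $h(\xi)$, and it is zero below. So the contribution of $u(\xi)$ to its Fourier transform $\widehat{W_M}(\tau\xi)$ contains only powers $\tau^{-\mu}$ with $\mu\leq N$. By (\ref{bk}), $M$ is terminating. \hfill $\Box$

\section{Examples}\label{exs}

For even $N\geq4$, let $W$ be the $\varepsilon$-neighborhood, $\varepsilon<1$, of the unit sphere $S^2\subset\R^3\subset\R^N$. It is bounded by an irreducible quartic and has a non-trivial lacuna $U$ \cite[Theorem 3]{VA}. So the transversality cannot be omitted in Theorem \ref{crit}. Every domain $gU$ satisfies the Petrovskii condition, but by Theorem \ref{stab} almost none of them is a lacuna. Thus the converse of the main theorem of \cite{VA} fails for even $N\geq4$. The next series of lacunas does the same for odd $N$.

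\begin{theorem}\label{ex1}
Let $N\geq3$ be odd, and $R=4+a_2x_2^2+\dots+a_Nx_N^2$ with distinct $a_j>0$. The body
$$\big(|x_1|-\sqrt R\,\big)^2+x_2^2+\dots+x_N^2<1$$
is bounded by an irreducible quartic transversal to infinity. The domain $U$ containing the hyperplane $x_2=0$ is a lacuna, but $gU$ is not a lacuna for almost all admissible $g$.
\end{theorem}

{\it Proof.} Homogenize $R$ by a variable $w$, and put $Q=x_1^2+\dots+x_N^2+R-w^2$. The boundary is the real part of the quartic $A=\{Q^2=4x_1^2R\}$. Let $\tilde A\subset\CP^{N+1}$ be given by
$$y^2+x_2^2+\dots+x_N^2=w^2,\qquad z^2=R .$$
These two quadrics are diagonal, and the pairs of their coefficients at different variables are not proportional. So $\tilde A$ and all its sections by coordinate subspaces are smooth complete intersections. The formula $x_1=y+z$ defines a finite map $\tilde A\to A$, inverted over $x_1\neq0$ by $z=Q/(2x_1)$. Hence $A$ is irreducible and $\tilde A$ is its normalization.

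The singular locus $\{x_1=Q=0\}$ of $A$ has no real points. On it, the differentials of those of the functions $x_1,Q,R,w$ which vanish at a given point are independent. So $A$ is locally a normal crossing, or the product of a Whitney umbrella and a smooth space, and $H$ is transversal to its singular strata. It is also transversal to the smooth stratum, since $\tilde A\cap\{w=0\}$ is smooth.

We check the conditions of Theorem \ref{crit}. The section $\tilde A\cap\{x_2=0\}$ is a branched double covering of the smooth quadric $y^2+x_3^2+\dots+x_N^2=w^2$. This quadric has odd dimension, so its middle homology is zero. The real cycle is the full preimage of its real sphere. Both copies carry the induced orientation, because the substitutions $x_1=y\pm\sqrt R$ preserve orientation. So this cycle is the transfer of a zero class. It stays homologous to zero in the nearby generic sections, which gives (i).

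The normalization of $A_{HX}$ is a smooth even-dimensional intersection of two quadrics. The intersection form on the primitive homology of such a variety is definite \cite{Reid}, which gives (ii). Condition (iii) follows from Remark \ref{sym}.

Finally, a vanishing cycle of $A$ lifts to a Lefschetz vanishing cycle of $\tilde A$. The latter cycles are conjugate up to sign and span the middle homology of a hyperplane section of $\tilde A$, which has rank $N-1$ \cite{Reid}. So they are not zero. By Theorem \ref{petr}, condition (4) of Theorem \ref{stab} fails, hence so does (1). \hfill $\Box$

\begin{remark}\rm
Transformations close to the identity preserve conditions (i), (ii) and the topological type of the triple $(\CP^N,A,H)$. So in this example they destroy the lacuna only through (iii), and this analytic condition cannot be dropped.
\end{remark}

Our last example shows that Corollary \ref{gen} cannot be deduced from the obstruction of \cite{VA}: that obstruction vanishes for an open set of quartics.

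\begin{proposition}
Let $N=3+m$ with even $m\geq2$, and $f=(|x|^2-1)^2+(|y|^2-1)^2$, where $x\in\R^3$, $y\in\R^m$. For every polynomial $p$ of degree $\leq4$ with small coefficients, the body $\{f<\frac14+p\}$ satisfies $\partial_t^{N+1}V=0$ in the domain containing the hyperplane $x_1=0$. For generic $p$ it has no non-trivial lacunas.
\end{proposition}

{\it Proof.} Let $s$ be close to $\frac14$ and $X$ close to $\{x_1=0\}$. For the body $\{f<s+\varepsilon p\}$, the function $\partial_tV$ is analytic in $\varepsilon\in[0,1]$. Its $k$th derivative at $\varepsilon=0$ is $\partial_s^kJ_k$, where $J_k$ is the Gelfand--Leray integral of $p^k$ over $X\cap\{f<s\}$.

First integrate over the subset $|x|^2=u$, $|y|^2=v$ of $X$, and give $t,u,v,s$ the weights $1,2,2,4$. For fixed $y$ the point $x$ runs over a circle, whose total Gelfand--Leray measure depends only on $\xi$. The mean of $p^k$ over this circle is a polynomial in $t,u,y$. Integration over $y$ averages it over a sphere and multiplies it by $\mathrm{const}\cdot v^{(m-2)/2}$. We get a polynomial in $t,u,v$ of weighted degree $\leq4k+m-2$. Its integral $J_k$ over the disc $(u-1)^2+(v-1)^2<s$ is a polynomial in $t,s$ of weighted degree $\leq4k+N-1$. So $\partial_t^N\partial_s^kJ_k=0$ for all $k$, which proves the first assertion. The second follows from Corollary \ref{gen}. \hfill $\Box$

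\end{document}
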